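\documentclass[prb,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bmm}{\boldsymbol{m}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\Av}{\operatorname{Av}}

\begin{document}

\title{Exact Threshold for Large-Spin Formation in Random Spin-1/2 Chains
with Competing Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when frustration produces large effective spins in the
random antiferromagnetic spin-1/2 chain with first- and second-neighbor
couplings $J_i$ and $K_i$. For $K_i=\Lambda J_iJ_{i+1}$ the threshold is
$\Lambda=1/2$ at every disorder strength, and for independent $K_i$ it is zero.
These results hold for the quantum Hamiltonian itself. Up to the threshold, the
dominant state of every segment is a singlet or a doublet, at every temperature
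and in every sample, and the chain has no magnetic order, including spin-glass
order. Above it, segments of arbitrarily large spin occur with positive density.
The real-space renormalization group has the same threshold, and below it
further-neighbor couplings vanish relative to nearest-neighbor ones at least
linearly in the energy cutoff. We also prove that the uniform $J_1$--$J_2$ ring
of even length has a unique singlet ground state for $0\le J_2<J_1/2$.
\end{abstract}
\maketitle

\section{Introduction}

Two kinds of low-energy behavior are familiar in disordered Heisenberg chains.
With antiferromagnetic (AF) nearest-neighbor bonds, the real-space
renormalization group (RSRG) pairs the spins into singlets and leads to the
random singlet (RS) phase \cite{mdh,fisher}. With bonds of both signs it builds
ever larger effective spins \cite{westerberg}. Yusuf and Yang \cite{yy} found
that frustration can lead from the first behavior to the second even when all
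couplings are AF. In their numerical RSRG, with second-neighbor couplings
$\Lambda J_iJ_{i+1}$, large spins set in between $\Lambda=0.5$ and $0.55$, and at
larger $\Lambda$ when the disorder is strong. With independent second-neighbor
couplings they found a small nonzero threshold that falls as the disorder grows.

There are two reasons to return to this problem. First, the boundary is known
only numerically, and different methods disagree. Hoyos and Miranda \cite{hm}
confirmed both phases within the RSRG and found the RS phase to be very fragile.
Lavar\'elo and Roux \cite{lr} found a partially polarized state in disordered
Majumdar--Ghosh chains. Uematsu, Hikihara, and Kawamura \cite{uhk} used exact
diagonalization and saw only singlet ground states over a sizable range of
frustration. They could not exclude a finite-size effect, and they questioned the
reliability of the RSRG for frustrated chains.

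Second, the usual exact tools do not apply. Without frustration, large spins are
forbidden by the Lieb--Mattis theorem \cite{lm}, which needs a bipartite lattice.
Its extensions to frustrated models in Refs.~\cite{ls,hakobyan} use a reflection
symmetry that a random chain lacks.

Our results all turn on the local inequality $J_i>K_{i-1}+K_i$. When it holds on
every bond, no segment of the chain has an effective spin larger than 1/2. In the
ensembles of Ref.~\cite{yy}, as soon as it can fail, effective spins of every
size appear with positive density. The thresholds are therefore exactly
$\Lambda_c=1/2$ and $\Lambda_c=0$, whatever the disorder strength (Theorem 1).
Under the same inequality we prove that there is no magnetic order in the
thermodynamic limit (Theorem 2). Neither result uses the RSRG. We then show that
the RSRG preserves a generalization of the inequality, and we bound all the
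further-neighbor couplings that it generates (Theorem 3). We do not derive the
asymptotic scaling laws on either side of the threshold.

Section II defines the model and the basis in which we work. Section III states
and proves the results. Section IV compares them with earlier work and lists what
remains open.

\section{The Model}

The Hamiltonian of an open chain of $N$ spins $\bS_i=\bsig_i/2$ is
\begin{equation}
H=\sum_{i=1}^{N-1}J_i\,\bS_i\cdot\bS_{i+1}
 +\sum_{i=1}^{N-2}K_i\,\bS_i\cdot\bS_{i+2},\qquad J_i>0,\quad K_i\ge0 .
\label{H}
\end{equation}
In the ensembles of Ref.~\cite{yy} the $J_i$ are independent, with density
$(1-\alpha)J^{-\alpha}$ on $(0,1)$, where $\alpha<1$. In the \emph{correlated}
ensemble $K_i=\Lambda J_iJ_{i+1}$. In the \emph{uncorrelated} ensemble the
$K_i/\Lambda$ are further independent variables with the same density. We define
\begin{equation}
\delta_i=J_i-K_{i-1}-K_i ,
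\end{equation}
with absent couplings set to zero. The case $\delta_i\equiv0$ is the random
Majumdar--Ghosh condition \cite{mg,lr}. In the correlated ensemble
\begin{equation}
\delta_i=J_i\,[1-\Lambda(J_{i-1}+J_{i+1})],
\label{deltacorr}
\end{equation}
so all $\delta_i$ are positive when $\Lambda\le1/2$.

We need a notion of effective spin that does not rely on a decimation scheme. Let
$\rho$ be the Gibbs state at temperature $T$. At $T=0$ this means the normalized
projector on the ground space. For a segment $I$ of consecutive sites, the
reduced density matrix $\rho_I$ is rotation invariant. The \emph{effective spin}
$S_I(T)$ is the largest total spin in the eigenspace of the largest eigenvalue of
$\rho_I$. For the whole chain it is the ground-state spin. For a weakly coupled
cluster at low $T$ it is the spin of the cluster's ground multiplet, which is
what the RSRG aims to track.

Nakamura \cite{nakamura} showed that a Kennedy--Tasaki transformation \cite{kt}
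removes the Monte Carlo sign problem of regular zigzag chains with
$\delta_i\ge0$. We use the following form of his observation. Let
$G=\{0,x,y,z\}$ be the group $\mathbb Z_2\times\mathbb Z_2$, and set
\begin{equation}
b_i^0=1,\qquad b_i^\mu=-\sigma_i^\mu\sigma_{i+1}^\mu\quad(\mu=x,y,z).
\end{equation}
These operators obey
\begin{equation}
b_i^\mu b_i^\nu=b_i^{\mu+\nu},\qquad
b_i^\mu b_{i+1}^\nu=\omega(\mu,\nu)\,b_{i+1}^\nu b_i^\mu ,
\label{alg}
\end{equation}
and more distant bonds commute. Here $\omega(\mu,\nu)=-1$ if $\mu$ and $\nu$ are
distinct and nonzero, and $\omega=1$ otherwise. Since
$\sigma_i^\mu\sigma_{i+2}^\mu=b_i^\mu b_{i+1}^\mu$, we have
\begin{equation}
H=-\frac14\sum_{i\ {\rm even}}\sum_{\mu\ne0}J_ib_i^\mu
  -\frac14\sum_{i\ {\rm odd}}\sum_{\mu\ne0}r_i^\mu b_i^\mu,\qquad
r_i^\mu=J_i-K_{i-1}b_{i-1}^\mu-K_ib_{i+1}^\mu\ \ge\ \delta_i .
\label{Hb}
\end{equation}
The same formula holds with even and odd exchanged.

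For $N=2n$, let $|0\rangle$ have singlets on $(2,3),\dots,(N-2,N-1)$, with spin 1
polarized along $z$ and spin $N$ along $x$. For $s\in G^n$ put
\begin{equation}
|s\rangle=\prod_{k=1}^n b_{2k-1}^{s_k}\,|0\rangle .
\label{basis}
\end{equation}
The singlets make $\langle0|s\rangle$ vanish unless all $s_k$ are equal, and the
end spins then force $s=0$. Hence these $4^n$ vectors are an orthonormal basis.
The odd bond $b_{2k-1}^\mu$ shifts $s_k$ by $\mu$, and we write the result as
$s+\mu_k$. The even bond $b_{2k}^\mu$ is diagonal, with value
$\omega(\mu,s_k+s_{k+1})$.

For $N=2n+1$ we put singlets on $(2,3),\dots,(N-1,N)$ and take spin 1 up or down.
Equation (\ref{basis}) then gives two orthogonal copies of $G^n$, which together
span the Hilbert space. The bond operators act on both copies as above, with
$s_{n+1}=0$.

Finally we recall the RSRG step \cite{mdh,yy}. Let $J_{ij}$ be the current
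couplings, all AF. The pair $(a,b)$ with the largest coupling $\Omega$ is removed,
and the other couplings become
\begin{equation}
\tilde J_{ij}=J_{ij}-\frac{(J_{ia}-J_{ib})(J_{ja}-J_{jb})}{2\Omega}.
\label{rg}
\end{equation}
Spins larger than 1/2 can form only after this rule has produced a ferromagnetic
coupling.

\section{Exact Results}

\subsection{The threshold for large spins}

\begin{theorem}
(a) Suppose that all $\delta_i>0$. Then for every segment $I$ and every $T\ge0$,
the top eigenspace of $\rho_I$ is one singlet if $|I|$ is even and one doublet if
$|I|$ is odd. The same is true of the ground space of $H$. This applies to every
sample of the correlated ensemble with $\Lambda\le1/2$.

(b) Take any $\alpha<1$, and either the correlated ensemble with $\Lambda>1/2$ or
the uncorrelated ensemble with $\Lambda>0$. For each $S=1,\frac32,2,\dots$ there
are $p_S>0$ and $T_S>0$, independent of $N$, with the following property. Any
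given segment of $10S$ sites has, with probability at least $p_S$, effective spin
$S_I(T)=S$ for all $0\le T\le T_S$.
\end{theorem}

\begin{proof}[Proof of (a)]
We show that $\rho_I$ has strictly positive entries in the basis (\ref{basis})
built on $I$. We may assume $|I|\ge2$.

Call a bond of the chain a shift bond if it has the same parity as the first bond
of $I$. Let $X_u=\prod b_i^{u_i}$, with the product over shift bonds, and let
$\mathcal D$ be the commutative algebra generated by the other bonds. Define
\[
\mathcal C=\Big\{\sum_u f_uX_u:\ f_u\in\mathcal D,\ f_u\ge0\Big\}.
\]
A monomial $\prod_{i=1}^{N-1}b_i^{v_i}$ acts on site $j$ as
$\sigma_j^{v_{j-1}+v_j}$ up to a phase, where $\sigma^0=1$ and $v_0=v_N=0$.
Different monomials are thus different Pauli strings. It follows that the $f_u$
are unique and that $\mathcal C$ is a closed cone. It is also closed under
products, because conjugation by $X_u$ preserves $\mathcal D$ and positivity.

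A monomial acts trivially outside $I$ only if $v_i=0$ on every bond not contained
in $I$. The partial trace onto $I$ therefore annihilates $f_uX_u$ unless $u$ is
supported in $I$. In that case it replaces $f_u$ by its partial trace, which is a
nonnegative function of the diagonal bonds of $I$. So the partial trace maps
$\mathcal C$ to matrices with nonnegative entries. For odd $|I|$ the same matrix
acts on both copies.

By Eq.~(\ref{Hb}), $c-H-\delta\sum_{i\,{\rm shift}}\sum_{\mu\ne0}b_i^\mu$ lies in
$\mathcal C$ for large $c$ and small $\delta>0$. Let $\Sigma$ be the sum of all
$X_u$ with $u$ supported in $I$. Expanding $e^{t(c-H)}$ shows that for each $t>0$
there is an $\epsilon>0$ with
\[
e^{-tH}-\epsilon\Sigma\in\mathcal C .
\]
In particular all Gibbs states lie in $\mathcal C$, including the limit $T=0$.

Write $\rho=e^{-tH}\rho'e^{-tH}$ with $t$ small, so that $\rho'$ is a positive
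multiple of a Gibbs state. Then $\rho-\epsilon^2\Sigma\rho'\Sigma\in\mathcal C$,
and hence $\rho_I\ge\epsilon^2\Sigma\rho_I'\Sigma$ entry by entry. All entries of
$\Sigma$ equal one, and $\rho'_I$ is nonzero with nonnegative entries. Thus all
entries of $\rho_I$ are positive.

By Perron's theorem the top eigenspace has dimension one for even $|I|$, and
dimension two (one vector per copy) for odd $|I|$. It is rotation invariant, so it
is a singlet or a doublet. Taking $I$ to be the whole chain gives the statement
about $H$.
\end{proof}

\begin{proof}[Proof of (b)]
We first construct an isolated segment with spin $S$ in the correlated ensemble.
Choose $J\in(0,1)$ with $\kappa=\Lambda J\in(1/2,1)$, and consider a block of five
spins with nearest-neighbor couplings $(J,\epsilon,\epsilon,J)$. At $\epsilon=0$
its ground state consists of two singlets and a free central spin. For small
$\epsilon$ it is still an isolated doublet, in which $\bS_j$ acts as
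$g_j\boldsymbol s$, where $\boldsymbol s$ is the spin of the doublet.

The central spin couples to the right dimer through
$\epsilon\,\bS_3\cdot(\bS_4+\kappa\bS_5)$. On the dimer singlet this equals
$\epsilon(1-\kappa)\bS_3\cdot\bS_4$, and it excites a triplet of energy $J$. The
left dimer is symmetric, and the coupling between spins 2 and 4 is
$O(\epsilon^2)$. First-order perturbation theory gives
\[
g_1=g_5=\gamma+O(\epsilon^2),\qquad g_2=g_4=-\gamma+O(\epsilon^2),\qquad
\gamma=\frac{\epsilon(1-\kappa)}{2J}.
\]
Now join $2S$ such blocks by nearest-neighbor bonds $\zeta$. Adjacent blocks
interact through
$\zeta(\bS_5\cdot\bS_{1'}+\kappa\,\bS_4\cdot\bS_{1'}+\kappa\,\bS_5\cdot\bS_{2'})$.
To first order in $\zeta$ the doublets form a Heisenberg chain with coupling
\begin{equation}
J_{\rm eff}=\zeta\,[(1-2\kappa)\gamma^2+O(\epsilon^3)].
\end{equation}
Fix $\epsilon$ so small that $J_{\rm eff}<0$. This ferromagnet has a unique ground
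multiplet, of spin $S$, and a gap proportional to $\zeta$. The corrections are
$O(\zeta^2)$ at fixed $S$ and $\epsilon$.

For small $\zeta$, therefore, the exact Hamiltonian $H_I$ of the segment has a
unique ground multiplet of spin $S$. By continuity this persists on an open set of
couplings, with a gap of at least some $\Delta>0$. That set has positive
probability. Multiplying all the couplings by a small constant gives such a set
for the uncorrelated ensemble with any $\Lambda>0$.

Next we embed the segment in the chain. Let $v$ be the norm of the terms joining
$I$ to its complement $I^c$, and let $E_I$ be the ground energy of $H_I$. The free
energy of $\rho$ is no larger than that of the product of $\rho_{I^c}$ with a pure
ground state of $H_I$. By subadditivity of entropy,
$\langle H_I\rangle-E_I\le2v+T|I|\ln2$. The weight $w$ of $\rho_I$ outside the
ground multiplet thus satisfies
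\[
w\le(2v+T|I|\ln2)/\Delta .
\]
If $w<1/(2S+2)$, the largest eigenvalue of $\rho_I$ is at least
$(1-w)/(2S+1)>w$. Eigenvectors of any other total spin have eigenvalue at most
$w$, so $S_I(T)=S$. It remains to take $T$ small and to require that the couplings
crossing the two ends of $I$ be small. In both ensembles this requirement is met,
jointly with the one inside $I$, with positive probability.
\end{proof}

The events used in (b) are independent for well-separated segments. By the law of
large numbers, a long chain contains a positive density of segments of each
spin $S$.

\emph{Curie constant.} The threshold also shows up in a thermodynamic quantity. In
the correlated ensemble, set each $J_i$ to zero independently with probability
$p\in(0,1)$. This also removes the two $K$'s that cross the bond, so the chain
breaks into pieces. Pieces of length $L$ have density $p^2(1-p)^{L-1}$. By
dominated convergence, the susceptibility per site of the infinite chain obeys
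$\lim_{T\to0}T\chi=\frac13\sum_Lp^2(1-p)^{L-1}\,\overline{S_L(S_L+1)}$, where
$S_L$ is the ground-state spin of a piece and the bar is the disorder average.
Part (a), and part (b) with $L=10$, give
\begin{equation}
\lim_{T\to0}T\chi=\frac{p}{4(2-p)}\quad(\Lambda\le\tfrac12),\qquad
\lim_{T\to0}T\chi>\frac{p}{4(2-p)}\quad(\Lambda>\tfrac12).
\end{equation}
The Curie constant is thus nonanalytic at $\Lambda=1/2$ for every $p$ and
$\alpha$.

\emph{Rings.} A ring of $N=2n\ge4$ spins with all $\delta_i>0$ also has a unique
singlet ground state. To see this, consider the abstract algebra (\ref{alg}) with
periodic indices. It is a twisted group algebra of $G^N$, and its center is
generated by $\prod_{\rm odd}b_i^\mu$ and $\prod_{\rm even}b_i^\mu$. It has 16
irreducible representations, each of dimension $4^{n-1}$. They are labeled by
$(u,v)\in G^2$, where the two products equal $\omega(\mu,u)$ and $\omega(\mu,v)$.
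Let $E(u,v)$ be the lowest eigenvalue of (\ref{Hb}) in the representation $(u,v)$.

The action on configurations $s\in G^n$, with the boundary condition
$s_{n+1}=s_1+v$, contains $(u,v)$ once for each $u$. There $H$ is an irreducible
matrix with nonpositive off-diagonal entries, so its ground state is unique and
positive. A positive eigenvector of the global shifts has $u=0$. Hence $E(0,v)$ is
nondegenerate, and $E(u,v)>E(0,v)$ for $u\ne0$. Exchanging even and odd bonds
gives $E(u,v)>E(u,0)$ for $v\ne0$.

In the spin ring both products equal $(-1)^n\prod_j\sigma_j^\mu$, so its Hilbert
space is the sum of the four representations $(u,u)$. For $u\ne0$ we have
$E(u,u)>E(0,u)>E(0,0)$. The ground state is therefore unique, and so it is a
singlet. For the uniform ring this covers $0\le J_2<J_1/2$. Uniqueness fails at
$J_2=J_1/2$ \cite{mg}.

\subsection{Absence of magnetic order}

A singlet ground state does not by itself exclude magnetic order in the
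thermodynamic limit. Fix an infinite sequence of couplings, and let $E_N$ be the
ground energy of the first $N$ sites, with $N$ even. For a normalized state $\phi$
write $\bmm_i=\langle\phi|\bsig_i|\phi\rangle$, and define
\begin{equation}
Q_N(\eta)=\max\Big\{\frac1N\sum_i|\bmm_i|^2:\
\langle\phi|H|\phi\rangle\le E_N+\eta N\Big\},\qquad
Q=\lim_{\eta\downarrow0}\limsup_{N\to\infty}Q_N(\eta).
\end{equation}
A ground state in any pattern of fields of size at most $h$ has excess energy at
most $hN$. Thus $Q=0$ excludes spontaneous ferrimagnetic, N\'eel, spiral, and
spin-glass order at once.

\begin{theorem}
Suppose that $J_i\le1$ and $\delta_i>0$ for all $i$, and that
\begin{equation}
\lim_{\epsilon\downarrow0}\limsup_{N\to\infty}
\frac1N\#\{i\le N:\delta_i<\epsilon\}=0 .
\label{tight}
\end{equation}
Then $Q=0$. Moreover, in the ground state,
$N^{-2}\sum_{i,j}\langle\bS_i\cdot\bS_j\rangle^2\to0$.
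\end{theorem}

By the ergodic theorem, the hypotheses hold almost surely in the correlated
ensemble with $\Lambda\le1/2$. They also hold for the uniform chain with $J_1=1$
and $0\le J_2<1/2$.

The proof bounds spin correlations by the expectation of a $\pi$ rotation of the
intervening spins, and then shows that magnetic order would make this expectation
vanish. Call a sequence of states $\phi_N$ \emph{minimizing} if their energy is
$E_N+o(N)$, where $N$ may run over a subsequence. Write
$\Av a_k=\limsup_NN^{-1}\sum_ka_k$. For a unit vector $\bn$ let
$\sigma^{\bn}=\bn\cdot\bsig$, and for $i<j$ let
\[
R^{\bn}_{ij}=\prod_{i\le k<j,\ k\ {\rm odd}}(-\sigma^{\bn}_k\sigma^{\bn}_{k+1}).
\]
This operator contains exactly one factor $\sigma_k^{\bn}$ for each site with
$i<k<j$.

\begin{lemma}
For a minimizing sequence, let $e^{\bn}_{ij}$ be the positive part of
$|\langle\sigma_i^{\bn}\sigma_j^{\bn}\rangle|-|\langle R^{\bn}_{ij}\rangle|$.
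Then $\Av e^{\bn}_{i,i+r}=0$ for every fixed $\bn$ and $r\ge1$.
\end{lemma}

\begin{proof}
A global rotation preserves the energy, so we may take $\bn$ along $z$. In the
basis (\ref{basis}) write $\phi(s)=\sqrt{P(s)}\,\theta(s)$ with $|\theta|=1$.

We first show that a single shift hardly changes the phase. Put
\[
d_k=\frac12\sum_s\sqrt{P(s)P(s+z_k)}\;|\theta(s)-\theta(s+z_k)|^2\le2 .
\]
By Eq.~(\ref{Hb}), the energy of $\phi$ exceeds that of $\sqrt P$ by at least
$\frac14\sum_k\delta_{2k-1}d_k$. So $\sqrt P$ is minimizing too, and
$\Av\delta_{2k-1}d_k=0$. By (\ref{tight}), $\Av d_k=0$.

We next show that a single shift rarely leads to a much smaller weight. For
$0<\epsilon\le1/8$ let $\pi_k(\epsilon)$ be the $P$-probability of the set
$B_k=\{s:P(s+z_k)\le\epsilon^2P(s)\}$. The off-diagonal energy of $\sqrt P$ is
$-\frac14\sum_{k}\sum_{\mu\ne0}F_{k\mu}(P)$, where
\[
F_{k\mu}(P)=\sum_sr^\mu_{2k-1}(s)\sqrt{P(s)P(s+\mu_k)}\le2 .
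\]
Each $F_{k\mu}$ is concave, increasing, and homogeneous of degree one in $P$. It
is invariant under shifts of $s_j$ for $|j-k|\ge2$.

As a trial state take $\sqrt{P'}$, where $P'=\prod_j\mathcal N_j\,P$ and
\[
\mathcal N_jP(s)=(1-t)P(s)+tP(s+z_j),\qquad t=32\epsilon^2\le\tfrac12 .
\]
By concavity, the $\mathcal N_j$ with $|j-k|\ge2$ do not decrease $F_{k\mu}$. By
monotonicity, each of the others costs at most a factor $1-t$. Therefore
\[
F_{k\mu}(P')\ge(1-t)^2F_{k\mu}(\mathcal N_kP)\ge(1-t)^3F_{k\mu}(P).
\]
For $\mu=z$ we can do better. With $s'=s+z_k$,
\[
\mathcal N_kP(s)\,\mathcal N_kP(s')=P(s)P(s')+t(1-t)[P(s)-P(s')]^2 .
\]
For $s\in B_k$ the square root of this is at least $2\epsilon P(s)$, whereas
$\sqrt{P(s)P(s')}\le\epsilon P(s)$. Hence
$F_{kz}(\mathcal N_kP)\ge F_{kz}(P)+\epsilon\,\delta_{2k-1}\pi_k(\epsilon)$.
The diagonal energy changes by $O(tN)$. The variational principle now gives
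\[
E_N\le E_N+o(N)+O(\epsilon^2N)
-\frac{\epsilon}{16}\sum_k\delta_{2k-1}\pi_k(\epsilon).
\]
Thus $\Av\delta_{2k-1}\pi_k(\epsilon)=O(\epsilon)$. By (\ref{tight}),
$\Av\pi_k(\epsilon)\to0$ as $\epsilon\to0$.

We now combine several shifts. Let $u_{k,m}=z_k+\dots+z_{k+m-1}$ and
$D_{k,m}=\sum_sP(s)|\theta(s)-\theta(s+u_{k,m})|$, so that $D_{k,0}=0$. Outside
$B_k$ we have $P(s)\le\epsilon^{-2}P(s+z_k)$. The triangle and Schwarz
inequalities then give
\[
D_{k,m+1}\le2\pi_k(\epsilon)+\sqrt{2d_k/\epsilon}+\epsilon^{-2}D_{k+1,m}.
\]
Apply $\Av$ and then let $\epsilon\to0$. By induction, $\Av D_{k,m}=0$ for
every $m$.

Finally, $R^z_{ij}$ is a shift by some $u=u_{k,m}$ with $m\le j-i$. The operator
$\sigma_i^z\sigma_j^z=\pm b_i^z\cdots b_{j-1}^z$ is the same shift times a
diagonal sign. Using the Schwarz inequality once more,
\[
|\langle\sigma_i^z\sigma_j^z\rangle|\le\sum_s\sqrt{P(s)P(s+u)}
\le|\langle R^z_{ij}\rangle|+\sqrt{2D_{k,m}}\,.\qedhere
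\]
\end{proof}

\begin{proof}[Proof of Theorem 2]
By a diagonal argument, choose a minimizing sequence with
$N^{-1}\sum_i|\bmm_i|^2\to Q$. For $i\ne j$ let
$c_{ij}^{\mu\nu}=\langle\sigma_i^\mu\sigma_j^\nu\rangle-m_i^\mu m_j^\nu$ and
$c_{ij}=[\sum_{\mu,\nu}(c_{ij}^{\mu\nu})^2]^{1/2}$. Set $c_{ii}=1$.

We first show that these connected correlations are small on average. The device,
which is to measure a sparse set of spins, is borrowed from product-state
approximations \cite{bh}. Fix $\ell$, and measure $\sigma_i^\mu$ on all sites in
one residue class modulo $\ell$. Each measured spin raises the mean energy by at
most 6. By Markov's inequality, for large $N$ the resulting state has excess
energy at most $N\ell^{-1/2}$, except with probability $O(\ell^{-1/2})$. Let
$\bmm_j'$ be its moments and let $\mathbb E$ denote the average over outcomes.
Then
\[
\frac1N\sum_j\mathbb E|\bmm_j'|^2\le Q_N(\ell^{-1/2})+O(\ell^{-1/2}).
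\]
For every $j$ we have $\mathbb E|\bmm'_j|^2\ge|\bmm_j|^2$. If $i$ is measured and
$j$ is not, then $\mathbb E\bmm_j'=\bmm_j$, and $c_{ij}^{\mu\nu}$ is the
covariance of $m_j'^{\,\nu}$ with the outcome $\pm1$ at $i$. Hence
\[
\sum_\nu(c_{ij}^{\mu\nu})^2\le\mathbb E|\bmm'_j|^2-|\bmm_j|^2 .
\]
Take $i$ to be the nearest measured site to the left of $j$, and sum over $j$,
$\mu$, and the residue classes. This gives
\[
\limsup_N\frac1{N\ell}\sum_{0<j-i<\ell}c_{ij}^2
\le3\Big[\limsup_NQ_N(\ell^{-1/2})-Q\Big]+O(\ell^{-1/2}).
\]
The right side vanishes as $\ell\to\infty$. Divide the chain into blocks $A$ of
length $\ell$, and put $c_A=\ell^{-2}\sum_{i,j\in A}c_{ij}$. By the Schwarz
inequality, the block average of $c_A$ is asymptotically at most some
$\epsilon_\ell$, where $\epsilon_\ell\to0$ as $\ell\to\infty$.

Now take $i<j$ in a block $A$. Let $\bmm_k^\perp$ be the part of $\bmm_k$
perpendicular to $\bn$, and put $M=\sum_{i<k<j}\bmm_k^\perp\cdot\bsig_k$. Then
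$\langle M\rangle=\sum_{i<k<j}|\bmm_k^\perp|^2\le\ell$, and the variance of $M$ is
at most $\ell^2c_A$. Since $M$ anticommutes with $R=R^{\bn}_{ij}$,
\[
|\langle R\rangle|\,\langle M\rangle
=\tfrac12\big|\langle\{R,\,M-\langle M\rangle\}\rangle\big|\le\ell\sqrt{c_A}.
\]
We also have
$|\bn\cdot\bmm_i|\,|\bn\cdot\bmm_j|\le|\langle R\rangle|+c_{ij}+e^{\bn}_{ij}$.
Multiply this by $\langle M\rangle$ and sum over $i<j$ in $A$:
\begin{equation}
\sum_{i<k<j}|\bn\cdot\bmm_i|\,|\bn\times\bmm_k|^2\,|\bn\cdot\bmm_j|
\le\ell^3(\sqrt{c_A}+c_A)+\ell\sum_{i<j}e^{\bn}_{ij}.
\label{triple}
\end{equation}

We average over $\bn$ on the sphere. By compactness, the average of a term on the
left is at least $c_0|\bmm_i||\bmm_k|^2|\bmm_j|$, with a universal $c_0>0$. Since
$|\bmm_i|\le1$, the left side is then at least $c_0(\ell^3Q_A^3-3\ell^2)/6$, where
$Q_A=\ell^{-1}\sum_{i\in A}|\bmm_i|^2$.

Next we average over blocks and let $N\to\infty$. The last term of (\ref{triple})
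drops out by Lemma 1 and dominated convergence. Jensen's inequality leaves
\[
\frac{c_0}{6}\Big(Q^3-\frac3\ell\Big)\le\sqrt{\epsilon_\ell}+\epsilon_\ell .
\]
Letting $\ell\to\infty$ gives $Q=0$.

For the last assertion, project the singlet ground state on $\sigma_i^z=1$. This
outcome has probability 1/2, so the resulting state has excess energy at most 12.
Its moments are $m_j^z=\frac43\langle\bS_i\cdot\bS_j\rangle$. Hence
$N^{-1}\sum_j\langle\bS_i\cdot\bS_j\rangle^2\le Q_N(12/N)\to0$, uniformly in $i$.
\end{proof}

\subsection{The renormalization-group flow}

The rule (\ref{rg}) generates couplings of ever longer range, with contributions
of both signs. The flow can nevertheless be controlled at all steps and in every
sample.

\begin{theorem}
Suppose that all $\delta_i>0$, and attach to each interior spin $k$ the constant
$C_k=K_{k-1}/(\delta_{k-1}\delta_k)$. At every step of the RSRG all couplings are
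nonnegative, the decimated spins are adjacent among the surviving ones, and
$\Omega$ does not increase. Any three surviving spins $i<k<j$ satisfy
\begin{equation}
J_{ij}\le C_k\,J_{ik}J_{kj}.
\label{sub}
\end{equation}
\end{theorem}

\begin{proof}
All indices refer to surviving spins, and $i\pm1$ denotes a surviving neighbor of
$i$. We show by induction that, up to a constant,
\begin{equation}
H=\frac12\sum_{p<q}w_{pq}\,(\bS_p+\dots+\bS_q)^2,
\quad\text{that is,}\quad J_{ij}=\sum_{p\le i,\ q\ge j}w_{pq}\quad(i<j),
\label{cone}
\end{equation}
with weights that satisfy
\begin{equation}
w_{pq}\ge0,\qquad w_{p,p+1}>0,\qquad w_{pq}\le C_k\,w_{pk}w_{kq}\quad(p<k<q).
\label{inv}
\end{equation}
Initially this holds with $w_{i,i+1}=\delta_i$, $w_{i,i+2}=K_i$, and all other
weights zero.

Assume (\ref{cone}) and (\ref{inv}). Then $0\le J_{ij}<J_{i,i+1}$ for $j>i+1$, so
the decimated pair has $b=a+1$. For $p<a$ and $q>b$ put
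\[
x_p=w_{pa},\quad y_q=w_{bq},\quad
\boldsymbol A_p=\bS_p+\dots+\bS_{a-1},\quad
\boldsymbol B_q=\bS_{b+1}+\dots+\bS_q .
\]
Let $X=\sum_px_p$, $Y=\sum_qy_q$, and $W=X+Y$. Since $X\le J_{a-1,a}\le\Omega$ and
$Y\le J_{b,b+1}\le\Omega$, we have $W\le2\Omega$.

The rule (\ref{rg}) deletes $\bS_a$ and $\bS_b$ from (\ref{cone}) and adds
$-\boldsymbol V^2/4\Omega$, where
\[
\boldsymbol V=\sum_{i\ne a,b}(J_{ia}-J_{ib})\bS_i
=\sum_px_p\boldsymbol A_p-\sum_qy_q\boldsymbol B_q .
\]
For weights $t_\beta$ with sum $W$, Lagrange's identity reads
\[
\Big(\sum_\beta t_\beta\boldsymbol v_\beta\Big)^2
=W\sum_\beta t_\beta\boldsymbol v_\beta^2
-\sum_{\beta<\beta'}t_\beta t_{\beta'}(\boldsymbol v_\beta-\boldsymbol v_{\beta'})^2 .
\]
Apply it to the vectors $\boldsymbol A_p$ and $-\boldsymbol B_q$. Each difference
is, up to sign, the total spin of an interval of the shortened chain. The new
Hamiltonian therefore has the form (\ref{cone}), with
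\begin{equation}
\tilde w_{pq}=w_{pq}+
\begin{cases}
w_{pa}\,y_q/2\Omega, & p<a,\ q>b,\\
w_{pa}\,x_{q+1}/2\Omega, & p<q<a-1,\\
w_{pb}+w_{pa}\,(1-W/2\Omega), & p<q=a-1,
\end{cases}
\label{wflow}
\end{equation}
and mirror-image formulas to the right of the pair. Thus
$\tilde w_{pq}\ge w_{pq}\ge0$, and $\tilde w_{a-1,b+1}>0$.

For the last inequality in (\ref{inv}) we may assume by symmetry that $k<a$. For
$p\le k<q$, Eq.~(\ref{wflow}) has the form
$\tilde w_{pq}=\sum_{q'>k}\lambda_{qq'}w_{pq'}$, with coefficients
$\lambda_{qq'}\ge0$ that do not depend on $p$. For $p<k$ it follows that
$\tilde w_{pq}\le C_kw_{pk}\tilde w_{kq}\le C_k\tilde w_{pk}\tilde w_{kq}$. This
completes the induction. Summing the last inequality in (\ref{inv}) over $p\le i$
and $q\ge j$ gives (\ref{sub}).

Finally, couplings between spins on the same side of the pair do not increase
under (\ref{rg}). The new nearest-neighbor coupling is
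$J_{a-1,b+1}+XY/2\Omega\le J_{a-1,b}+X=J_{a-1,a}$. Hence $\Omega$ does not
increase.
\end{proof}

In the correlated ensemble with $\Lambda\le1/2$, the RSRG therefore produces only
noncrossing singlets. For $\Lambda<1/2$, Eq.~(\ref{deltacorr}) gives
$C_k\le C=\Lambda/(1-2\Lambda)^2$. By (\ref{cone}), $J_{ij}$ does not increase
when the interval $[i,j]$ is enlarged. Together with (\ref{sub}) this yields
\begin{equation}
\frac{J_{ij}}{J_{k,k+1}}\le\frac{\Lambda\,\Omega}{(1-2\Lambda)^2}
\qquad(j\ge i+2,\quad i\le k<j).
\end{equation}
This proves, with an explicit rate, the irrelevance of further-neighbor couplings
that was seen numerically on the RS side in Refs.~\cite{yy,hm}. Once
$C\Omega\le1$, the new bond equals $J_{a-1,a}J_{b,b+1}/2\Omega$ up to a relative
error $O(C\Omega)$. This is the nearest-neighbor rule analyzed by Fisher
\cite{fisher}.

The value 1/2 is sharp within the RSRG as well. Take six spins with
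nearest-neighbor couplings $(\epsilon,J,\epsilon,J,\epsilon)$, where $\epsilon$ is
small and $\kappa=\Lambda J\in(1/2,1)$. Decimating the pair $(4,5)$ gives
$\tilde J_{36}=\epsilon^2(1-\kappa)^2/2J$,
$\tilde J_{26}=\epsilon^2\kappa(1-\kappa)/2J$, and
$\tilde J_{23}=J-O(\epsilon^2)$. Decimating $(2,3)$ then leaves
\[
\tilde J_{16}=\frac{\epsilon^3(1-\kappa)^2(1-2\kappa)}{4J\tilde J_{23}}<0 ,
\]
and the end spins combine into a spin 1. The other order of decimation is the
mirror image, so the sign persists on an open set of couplings. After rescaling,
the same example works in the uncorrelated ensemble for any $\Lambda>0$.

\section{Summary and discussion}

We have shown that large effective spins form in the random zigzag chain exactly
when $\Lambda>1/2$ for correlated couplings, and for every $\Lambda>0$ for
uncorrelated ones. The thresholds do not depend on $\alpha$, and they are the same
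for the quantum Hamiltonian and for the RSRG. In the correlated ensemble with
$\Lambda\le1/2$ there is no magnetic order. For $\Lambda<1/2$ the RSRG reduces at
low energy to that of the nearest-neighbor AF chain.

This corrects the onset of large spins in both phase diagrams of Ref.~\cite{yy}.
By Theorem 3, a simulation can see a large spin only if it contains a bond with
$\delta_i\le0$. In the correlated ensemble such bonds have probability
asymptotic to $8(1-\alpha)^2(\Lambda-\frac12)^2$ as $\Lambda\downarrow1/2$, so
they become rarer at strong disorder. In the uncorrelated ensemble with
$\Lambda\le1$ their probability lies between $\Lambda^{1-\alpha}/2$ and
$(2\Lambda)^{1-\alpha}$, so they become more common. Both trends agree with the
drift of the numerical boundaries with $\alpha$. They also agree with the
qualitative rare-event explanation given by Yusuf and Yang.

The result for rings answers a question left open in Ref.~\cite{uhk}. There $J_i$
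and $K_i/J_2$ are uniform on $[1-\Delta,1+\Delta]$. The fraction of nonsinglet
ground states is exactly zero, at every even size, when
$J_2<(1-\Delta)/[2(1+\Delta)]$. For $\Delta=0.6$ this is $J_2<1/8$, compared with
a numerical onset near $0.2$. The existence of a finite singlet region for
$\Delta<1$ is therefore not a finite-size effect.

The closest earlier work in method is Nakamura's \cite{nakamura}. Given his basis,
the singlet ground state of an open chain is a short step. The results for
segments and rings, the converse in Theorem 1(b), and Theorems 2 and 3 need the
further arguments above, and to our knowledge they are new. Absence of N\'eel
order was proved by Aizenman and Nachtergaele \cite{an} for uniform or staggered
nearest-neighbor spin-1/2 chains. Momoi \cite{momoi} excluded symmetry breaking
under an assumption on the susceptibility. Theorem 2 allows both frustration and
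disorder and needs no such assumption. By contrast, the chain with random-sign
bonds has been argued to have spin-glass order \cite{fjn}. That frustration can
give the couplings between emergent spins either sign was also discussed in
Refs.~\cite{lr,kns}.

Two questions remain open. For $\Lambda\le1/2$ we have not proved Fisher's scaling
laws, such as $\chi\sim1/(T\ln^2T)$. Above the threshold we have proved that spins
of all sizes occur with positive density, but not that they control the lowest
energies. The laws $S\sim\sqrt N$ and $\chi\sim1/T$ for the uncut chain are still
RSRG predictions \cite{westerberg,yy,hm}, and Ref.~\cite{uhk} proposes a different
low-energy state. Settling this will require control of the chain in the regime
where the positivity used here fails.

\end{document}
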